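\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Rational points on Atkin-Lehner quotients of Shimura curves of
arbitrary discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rational points of the quotient $X^D/w_m$ of a Shimura
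curve for every discriminant $D$ with more than two prime factors and
every $m\neq D,D/2$. They are all special, and they exist only if
$\QQ(\sqrt{-D/m})$ has class number one. This follows from a treatment of
Ogg's ramified case for all $m>10$ and all square-free levels. We also
obtain an explicit form of the theorems of Parent-Yafaev and Gillibert.
\end{abstract}

\section{Introduction.}

Let $B_D$ be the indefinite quaternion algebra over $\QQ$ of discriminant
$D>1$. For $N$ square-free and prime to $D$, let $X_0^D(N)$ be the
Shimura curve of level $N$, and put $X^D=X_0^D(1)$. These curves have no
real points, but their quotients by the Atkin-Lehner involutions $w_m$
may have rational points. One expects such points to be special (that is,
CM), with finitely many exceptional quotients. The question is related to
failures of the Hasse principle \cite{RSY}. It is also related to
Coleman's conjecture on endomorphism algebras, since abelian surfaces of
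$\GL_2$-type with potential quaternionic multiplication give non-special
rational points \cite{BFGR}.

The local study of Jordan-Livn\'e and Ogg gives the following necessary
conditions (\cite{RSY}, Theorem 3.1).

\begin{thm}\label{local}
If $m\neq D$ and $X^D/w_m(\QQ)\neq\emptyset$, then $m=D/p$ for a prime
$p$. If $p$ is odd then $\leg mp=-1$. If $p\equiv1\bmod4$, then no prime
factor of $m$ is $1\bmod 4$; if moreover $m$ is composite, then
$\leg{-m/r}p=-1$ for every prime $r|m$.
\end{thm}

Following Ogg \cite{Ogg}, one calls $p\equiv3\bmod4$ the ramified case
and $p\equiv1\bmod4$ the non-ramified case. In the latter, Parent and
Yafaev \cite{PY} gave a criterion for the triviality of
$X^{pq}/w_q(\QQ)$. They applied it to $q=251$ and to sufficiently large
$p$ in certain congruence classes. Gillibert \cite{Gil} extended this to
all $q>245$, with $p$ larger than an ineffective bound depending on $q$.
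In the ramified case, Rotger \cite{Rot} and Rotger and de Vera-Piquero
\cite{RdV} treated infinite families defined by conditions at an
auxiliary prime. Individual curves are treated in \cite{BFGR}, \cite{RSY}
and \cite{PS}.

Our main results concern discriminants with any number of prime factors.
They need no auxiliary prime and no unspecified lower bound.

\begin{thm}\label{main}
Let $m>10$ divide $DN$. Suppose that some prime $p\equiv3\bmod4$ divides
$D$ but not $m$. Then every rational point of $X_0^D(N)/w_m$ is special.
\end{thm}

\begin{thm}\label{four}
Suppose that $D$ has $s>2$ prime factors, and let $m|D$ with
$m\neq D,D/2$. Then $X^D/w_m$ has a rational point if and only if
$$p:=D/m\in\{3,7,11,19,43,67,163\}$$
and every prime factor of $m$ is inert in $\QQ(\sqrt{-p})$. In this case
all rational points have CM by $\QQ(\sqrt{-p})$. Their number is
$2^{s-1}$ if $p\in\{3,7\}$ and $m$ is odd, and $2^{s-2}$ otherwise.
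\end{thm}

\begin{cor}\label{gl2}
Let $A/\QQ$ be an abelian surface with
$\End_{\overline\QQ}(A)\otimes\QQ=B_D$ and
$\End_\QQ(A)\otimes\QQ=\QQ(\sqrt m)$, where $m>10$ is square-free. Then
$D$ divides $2m$.
\end{cor}

Some bound on $m$ is needed in Theorem \ref{main} and in the corollary,
as the pairs $(D,m)=(6,2)$ and $(22,2)$ do occur \cite{BFGR}. For the
curves studied by Parent, Yafaev and Gillibert we prove:

\begin{thm}\label{nonram}
Let $p\equiv1\bmod4$ and $q$ be odd primes with $p>16q/3$ and $pq>427$.
Then $X^{pq}/w_q$ has no rational point.
\end{thm}

The statement one would like covers all $m$, and we do not reach it. For
$m=D$ no quotient of rank zero of the jacobian is expected. For $m=D/2$
our arguments would have to be carried out at the prime $2$, where they
fail. When $D$ has two prime factors, we also leave aside the cases not
covered by Theorems \ref{main} and \ref{nonram}.

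\subsection{The strategy.}
We start as Parent and Yafaev do. A rational point $P$ and its image
$w_p(P)$ specialize to the same exceptional component at $p$, and their
difference is torsion in the winding quotient. We work in the $p$-adic
annulus containing this component. It has a coordinate $z$ in which $w_p$
is $z\mapsto1/z$, and we must show that $z(P)=\pm1$ (section 2).

In section 3 we construct differentials of the winding quotient with unit
residue on the annulus, when the annulus is attached to a quadratic order
of class number one. Their existence comes from the fact that an explicit
theta series is not divisible by the Hasse invariant.

In section 4 we study the Galois characters of $P$, in the manner of
Mazur \cite{Maz}, Jordan \cite{Jor} and Rotger and de Vera-Piquero
\cite{RdV}. A comparison with Drinfeld's covering gives
$z(P)^6\equiv1\bmod p$. In section 5 the same characters show that a
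non-special point can only lie on an annulus of class number one, and
Theorem \ref{main} follows. The other statements are proved in section 6.

\section{Uniformization and exceptional annuli.}

Put $X=X_0^D(N)$ and let $\calO\subset B_D$ be an Eichler order of level
$N$. A point of $X$ is an abelian surface $A$ with an action of $\calO$
whose Tate module is free of rank one over $\hat\calO$. It is non-special
if $\End_\calO(A)=\ZZ$. The involution $w_d$ divides $A$ by the kernel of
the two-sided ideal of norm $d$. We write $\Nm$ and $\tr$ for reduced
norms and traces.

We first recall the theorem of Cherednik and Drinfeld (\cite{BC},
\cite{JL}, \cite{Ogg}). Let $\ell|D$ be an odd prime, and normalize
$\ord\ell=1$. Let $R$ be an Eichler order of level $N$ in the definite
algebra $B'$ of discriminant $D/\ell$. In $B'^\times/\QQ^\times$, let
$\Gamma^*$ be the normalizer of $R[1/\ell]$, and let $\Gamma_0$ be the
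image of $R[1/\ell]^\times$. An element $g$ is even or odd according to
the parity of $\ord\Nm g$. Let $\Gamma_0^+$ be the even part of
$\Gamma_0$.

Over the unramified quadratic extension $\QQ_{\ell^2}$ one has
$X=\Gamma_0^+\backslash\Omega$, where $\Omega$ is the $\ell$-adic upper
half-plane. An element $g\in\Gamma^*$ induces $w_d$, where $d$ is the
square-free part of $\Nm g$. An element $\sigma\in G_{\QQ_\ell}$ sends the
point $[\tau]$ to $[\sigma\tau]$ if it is trivial on $\QQ_{\ell^2}$, and
to $w_\ell[\sigma\tau]$ otherwise.

If $[\tau]$ is non-special, then $\tau$ has trivial stabilizer in
$\Gamma^*$. If moreover its image in $X/w_m$ is rational, then
$\sigma\tau=g_\sigma\tau$ for a unique $g_\sigma\in\Gamma^*$. The
uniformization is compatible with level structures. Thus $\sigma$ acts on
the Tate modules at primes other than $\ell$ through $g_\sigma^{\pm1}$,
up to scalars and a fixed conjugation.

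Let $e$ be an oriented edge of the Bruhat-Tits tree, with origin $v$.
Choose a coordinate $t$ on $\PP^1$ such that $v$ is the standard vertex
and $e$ corresponds to the annulus $\Omega_e=\{|\ell|<|t|<1\}$. The edges
leaving $v$ are the $e_s$, $s\in\PP^1(\FF_\ell)$, and $e=e_0$. The vertex
defines an Eichler order $R_v$ of level $N$. The edge $e_s$ defines the
suborder $R_{e_s}$ which preserves the line $L_s\subset\FF_\ell^2$
spanned by $(s,1)$, or by $(1,0)$ if $s=\infty$.

By a {\em cocycle} we mean a $\Gamma_0^+$-invariant harmonic cocycle
$\gamma$ with values in $\ZZ_\ell$. It defines a measure $\mu_\gamma$ on
$\PP^1(\QQ_\ell)$ and a regular differential
$\omega_\gamma=\int\frac{dt}{t-s}\,d\mu_\gamma(s)$ on $X$, compatibly
with Hecke operators. On $\Omega_e$ one has
$\omega_\gamma=\sum b_kt^k\,dt/t$, with
\begin{equation}\label{bk}
b_0=\gamma(e),\qquad
b_k\equiv-\sum_{s\in\FF_\ell^\times}s^{-k}\gamma(e_s)\bmod\ell\quad(k>0).
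\end{equation}
We call $\gamma$ a {\em winding cocycle} if all its non-zero Hecke
components correspond to newforms $f$ with $L(f,1)\neq0$. Then
$\omega_\gamma$ comes from the winding quotient of the jacobian of $X$,
whose group of rational points is finite by Kolyvagin and Logachev
(\cite{KL}; see \cite{PY}, section 4).

\begin{prop}\label{crit}
Let $H\subset\Gamma^*$ be a group of order $2h$ fixing $e$, whose
elements of order $\ell$ have no fixed point in $\PP^1(\QQ_\ell)$. Let
$z$ identify $\Omega_e/H$ with $\{|\ell|^h<|z|<|\ell|^{-h}\}$, and let
$g\in\Gamma^*$ satisfy $z\circ g=1/z$. Suppose that $z_0=z(\tau)$ is a
unit and that $[\tau]$ is non-special, with rational image in $X/w_m$.

Let $\gamma$ be a winding cocycle, invariant under $H$ and $w_m$ and
anti-invariant under $g$. Write $\omega_\gamma=\sum\beta_kz^k\,dz/z$.
Then $z_0\neq\pm1$, $\ord\beta_1\geq h$, and
$$\ord\Big(\beta_0\,\frac{\log z_0}{z_0-z_0^{-1}}+\beta_1\Big)\geq h+1.$$
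\end{prop}

\begin{proof}
If $z_0=\pm1$ then $g\tau\in H\tau$, and $[\tau]$ would be special.

A Sylow $\ell$-subgroup of $H$ acts freely on $\PP^1(\QQ_\ell)$. Hence
$\omega_\gamma$ is a limit of $\ZZ_\ell$-combinations of logarithmic
differentials of functions $\prod_{a\in H}(t-as)/(t-as')$. These are
invertible functions on $\Omega_e/H$, so $\ord\beta_k\geq|k|h$.
Anti-invariance gives $\beta_{-k}=\beta_k$.

The divisor $(1+w_m)([\tau]-[g\tau])$ is rational, so the abelian
integral of $\omega_\gamma$ over it vanishes. The points $\tau$ and
$g\tau$ have the same image in the tree. By the description of the
jacobian by theta functions \cite{MD}, the integral may therefore be
computed term by term:
$$\beta_0\log z_0+\sum_{k\geq1}\frac{\beta_k}k(z_0^k-z_0^{-k})=0.$$
Divide by $z_0-z_0^{-1}$, and note that $kh-\ord k\geq h+1$ for $k\geq2$.
\end{proof}

Now take the hypotheses of Theorem \ref{main}, and suppose that $X/w_m$
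has a non-special rational point $P$. Forgetting part of the level, we
may assume that $N|m$. Put $K=\QQ(\sqrt{-p})$, take $\ell=p$, and let
$\tau\in\Omega$ lie above $P$. Let $\Gamma\subset\Gamma^*$ be the
preimage of $\langle w_m,w_p\rangle$. Let $G$ be the finite stabilizer in
$\Gamma$ of the image of $\tau$ in the tree, and $G_+$ its even part. The
next lemma makes Ogg's description precise.

\begin{lem}\label{edge}
The point $\tau$ lies above the midpoint of an edge $e$. The order $R_e$
contains anticommuting elements $\pi$ and $j$, with $\pi^2=-p$ and
$j^2=-m$, whose classes lie in $G$. One has $\leg{-m}p=1$ and $DN=pm$.
The primes dividing $D/p$ are inert in $K$, and those dividing $N$ split.

For some ordering $u,u',u''$ of $\pi,j,\pi j$, the order $R_e$ is spanned
by $1,u',u''$, $(1+u)/2$ and $(u'+u'')/2$. We then say that $e$ has {\em
type} $u$. If $m$ is even, the type is $\pi$.
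\end{lem}

\begin{proof}
The Galois group acts trivially on the tree, so all $g_\sigma$ lie in
$G$. Some of them are odd, so $\tau$ lies above a midpoint. The number
$\prod_{g\in G_+}t(g\tau)$ lies in $\QQ_{p^2}$ and has valuation
$|G_+|/2$. Hence $G_+$ contains an involution. It is represented by an
element of $R_e$ with square $-1$ or $-m$, which has an eigenvalue in
$\FF_p$. As $p\equiv3\bmod4$, this gives $j$ and $\leg{-m}p=1$.

The group $\Gamma$ has no element of order $4$, since its norm would be
twice a square. So a Sylow $2$-subgroup of $G$ containing $j$ is
elementary abelian. It contains an odd element, which gives $\pi$. Thus
$B'=(-p,-m)$. This algebra is ramified at a prime $r$ if and only if
$r|m$ and $r$ is inert in $K$. The assertions on $D$ and $N$ follow.

Comparing discriminants, $\ZZ[\pi,j]$ has index $4$ in $R_e$. It suffices
to find $u$ with $(1+u)/2\in R_e$. If $m$ is odd, then $\pi$ and $j$ map
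to commuting elements of order at most $2$ in $\GL_2(\FF_2)\simeq S_3$,
so one of $\pi,j,\pi j$ is $1$ modulo $2$. If $2|D$, then
$R_e\otimes\ZZ_2$ contains all integral elements. If $2|N$, then $j$
reflects the apartment of the split torus $K\otimes\QQ_2$ in the $2$-adic
tree. Its only fixed point is the midpoint of the edge defining
$R_e\otimes\ZZ_2$. That edge therefore lies on the apartment, which means
that $\calO_K\subset R_e$.
\end{proof}

Type $j$ requires $m\equiv3\bmod4$, and type $\pi j$ requires
$m\equiv1\bmod4$. The lemma shows that $R_e^\times=\{\pm1\}$ and
$G_+=\{1,j\}$, unless $p=3$ and the type is $\pi$. In that case
$|G_+|=6$. Choose $t$ so that
$$j=\begin{pmatrix}\eta&0\\0&-\eta\end{pmatrix},\qquad
\pi=\begin{pmatrix}0&-p\\1&0\end{pmatrix},\qquad \eta^2=-m,$$
and put $z=\pm\prod_{g\in\langle j\rangle\backslash G_+}(t\circ g)^2/p$.
Then $z\circ\pi=1/z$. We choose the sign so that $z=1$ at a fixed point
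of $\pi$. Proposition \ref{crit} applies with $H=G_+$ and $g=\pi$, and
$\beta_0=\gamma(e)/|G_+|$.

With the $\QQ_p$-structure coming from $X/w_m$, the annulus
$\Omega_e/G_+$ is an open subset of the norm one torus $T$ of
$\QQ_{p^2}/\QQ_p$. In particular $z_0=z(\tau)$ lies in $T(\QQ_p)$.

\section{Theta series and the winding quotient.}

The $\Gamma_0$-orbits of oriented edges are the ideal classes of an
Eichler order of level $\ell N$. We view a cocycle as a function on these
classes, by restricting it to the edges from even to odd vertices. Our
source of winding cocycles is the following case of Waldspurger's
theorem.

\begin{lem}\label{wald}
Let $\epsilon$ be an edge such that $R_\epsilon$ contains an imaginary
quadratic order of class number one. Then every non-zero cuspidal
component of the indicator function of its class has $L(f,1)\neq0$.
\end{lem}

\begin{proof}
The orbit of $\epsilon$ under the id\`eles of the quadratic field $E$ is a
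single class. So the value of an eigenfunction at $\epsilon$ is a toric
period. If it is non-zero, then $L(f,1)L(f\otimes\chi_E,1)\neq0$ by
\cite{Wal}.
\end{proof}

We return to the situation of Lemma \ref{edge}. For two classes let
$\theta(\epsilon,\epsilon')\in M_2(\Gamma_0(pm))$ be the theta series, in
the variable $\q$, of their lattice of homomorphisms \cite{Eic}. This
pairing is symmetric and invariant under the Atkin-Lehner group, and the
Hecke operators of index prime to $pm$ are self-adjoint for it. One has
$\theta(\epsilon,\epsilon')|w_d=\pm\theta(w_d\epsilon,\epsilon')$, with a
sign depending only on $d$. The sum of $\theta(\epsilon,\epsilon')$ over
the edges $\epsilon$ leaving a vertex, or entering it, is $p$-old.

Let $\mathbb M$ be the $\ZZ_p$-lattice of forms $F$ of weight $2$ and
level $pm$ such that $F$ and $F|w_p$ have $p$-integral expansions. It is
stable under all $w_d$. Let $\Lambda:\mathbb M\to\ZZ_p$ be a linear form
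vanishing on the $p$-old forms, and let $e_*$ be an edge leaving $v$ as
in Lemma \ref{wald}. By the above,
$$\gamma_\Lambda(\epsilon)=\Lambda(\theta(\epsilon,e_*))$$
is a winding cocycle. If $e_*=e$, it is invariant under $G_+$ and
anti-invariant under $\pi$.

Given $c:\PP^1(\FF_p)\to\overline\FF_p$ and $d|m$, put
$$\Theta_d=\sum_sc(s)\theta(w_de_s,e_*)
=\sum_{\alpha\in\mathfrak d}c(\alpha L_*)\,\q^{\Nm\alpha/d}.$$
Here $\mathfrak d$ is the two-sided ideal of norm $d$ of $R_v$, and
$c(\alpha L_*)$ means $\sum_sc(s)$ if $\alpha L_*=0$.

\begin{lem}\label{old}
Suppose that $\sum_sc(s)\gamma_\Lambda(e_s)=0$ in $\overline\FF_p$ for
all $\Lambda$. Then there is
$F\in M_2(\Gamma_0(m),\ZZ_p)\otimes\overline\FF_p$ with $F=\Theta_1$ and
$F|w_d=\pm\Theta_d$ for all $d|m$.
\end{lem}

\begin{proof}
By duality, $\Theta_1$ lies in the reduction of the $p$-old sublattice of
$\mathbb M$. An old form $F_1(\q)+pF_2(\q^p)$ is sent by $w_p$ to
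$F_2(\q)+pF_1(\q^p)$. If both are integral, then so are $F_1$ and $F_2$,
as one sees from a coefficient of least valuation. The expansion of the
old form is then congruent to $F_1$.
\end{proof}

We use two facts about forms modulo $p$. Let $\sigma_1(m)=\sum_{d|m}d$.
Sturm's bound \cite{Stu}, applied to the norm to level one, shows that a
non-zero $F$ as above satisfies
\begin{equation}\label{sturm}
\sum_{d|m}\ord_\q(F|w_d)\leq\sigma_1(m)/6.
\end{equation}
Next, in level prime to $p$, the Hasse invariant has weight $p-1$,
expansion $1$, and simple zeros exactly at the supersingular points
\cite{Katz}. So a form of weight $p+1$ with the same expansion as a form
of weight $2$ vanishes at every supersingular point. A non-zero form
vanishing at all these points has weight at least $p-1$, and has constant
expansion in case of equality.

In type $\pi$ we need explicit coordinates. One has
$R_e=\calO_K+\calO_Kj$ and $R_v\subset\pi^{-1}R_e$. For $x=x_0+x_1\pi$
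and $y=y_0+y_1\pi$ in $\calO_K$,
\begin{equation}\label{matrix}
\alpha=\pi^{-1}(x+yj)=
\begin{pmatrix}x_1+\eta y_1&x_0-\eta y_0\\
-(x_0+\eta y_0)/p&x_1-\eta y_1\end{pmatrix},\qquad
\Nm\alpha=\frac{\Nm x+m\Nm y}p .
\end{equation}
This lies in $R_v$ if and only if $x_0\equiv-\eta y_0\bmod p$, and in
$\mathfrak d$ if moreover $d|x$. Therefore
\begin{equation}\label{gap}
\Nm\alpha/d\geq(d+m/d)/p\qquad\mbox{for }\alpha\in\mathfrak d
\mbox{ outside }\calO_K\cup\calO_Kj .
\end{equation}

\begin{prop}\label{unit}
Suppose that $p\in\{3,7\}$, or that $p\in\{19,43,67,163\}$ and $e$ has
type $\pi$. Then there is a winding cocycle, invariant under $G_+$ and
anti-invariant under $\pi$, for which $\beta_0$ is a unit.
\end{prop}

\begin{proof}
Assume the contrary, and suppose first that $|G_+|=2$. We may take
$e_*=e$, since $\ZZ[\sqrt{-3}]$ and $\ZZ[\sqrt{-7}]$ have class number
one. By Lemma \ref{old}, $\theta(e,e)$ is congruent to a form of weight
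$2$ and level $m$. Put
$$[a,b]=\sum_{x\equiv y\bmod2}\q^{(ax^2+by^2)/4}.$$
By Lemma \ref{edge}, $\theta(e,e)$ equals $[1,p][m,pm]$, $[1,m][p,pm]$ or
$[1,pm][p,m]$ in type $\pi$, $j$ or $\pi j$ respectively.

{\it Type $\pi$.} Here $p\equiv1\bmod3$ and
$[1,p]=1+2\sum_n\sum_{d|n}\leg dp\q^n$. By the congruence
$h(-p)\equiv-2B_{(p+1)/2}$, this is the level one Eisenstein series
$E_{(p+1)/2}$ modulo $p$. Write the latter as $E_4E'$, with $E'$ of
weight $(p-7)/2$. The form $E_4$ has no supersingular zero. So
$E'(\q)E'(\q^m)$ vanishes at all supersingular points. Its weight is
$p-7$, a contradiction.

{\it Type $j$.} Here $\theta(e,e)\equiv[1,m]^{p+1}$. The weight one form
$[1,m]$ would vanish at all supersingular points, which is impossible.

{\it Type $\pi j$.} Let $\vartheta_0$ and $\vartheta_1$ be the sums of
$\q^{x^2/4}$ over even and odd $x$. Then
$f:=[1,pm]\equiv\sum_i\vartheta_i(\q)\vartheta_i(\q^m)^p$ is a form of
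weight $(p+1)/2$ and level prime to $p$. So is $f':=[p,m]$, and $ff'$
vanishes at all supersingular points. As $-1$ is not a square modulo $p$,
one has $f^2|U_p=f'^2$. Thus the Cartier operator sends $f^2d\q/\q$ to
$f'^2d\q/\q$. At a supersingular point where $f\neq0$, the first
differential has a simple pole. Then so does the second, and $f'\neq0$
there. Hence $f$ vanishes at all supersingular points. But it has weight
at most $p-1$ and a non-constant expansion.

There remains $p=3$ in type $\pi$. The cube roots of unity in $\calO_K$
permute $e_1,e_{-1},e_\infty$ cyclically. Hence
$\gamma(e)=-3\gamma(e_\infty)$ for every cocycle, and
$\beta_0=-\gamma(e_\infty)/2$. Take $e_*=e_\infty$, whose order contains
$\ZZ+3\calO_K$, of class number one. Then
$\gamma_\Lambda=-\frac13\Lambda(\theta(\cdot,e))$ has the required
symmetries. Lemma \ref{old}, with $c$ the indicator function of $\infty$,
gives a form $F$.

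Let $\theta_v$ be the theta series of $R_v$. Multiplication by cube roots
of unity shows that the theta series of each $\mathfrak d$ is $1$ modulo
$3$. So $F'=F|T_3-\theta_v$ satisfies $F'|w_d=\pm(\Theta_d|U_3-1)$. An
element of $\calO_K\cup\calO_Kj$ with norm divisible by $3$ preserves
$L_\infty$ only if it is divisible by $3$. The non-zero such elements
come in orbits of size $3$. By (\ref{gap}),
$\ord_\q(F'|w_d)\geq(d+m/d)/9$. These bounds add up to $2\sigma_1(m)/9$,
so $F'=0$ by (\ref{sturm}).

As $m\equiv2\bmod3$, there is $k\in\{1,4,7\}$ with $9|k+m$. Consider the
coefficient of $\Theta_1$ at $(k+m)/3$. Outside $\calO_K\cup\calO_Kj$,
the elements of this norm have $\Nm x=k$ and $\Nm y=1$. There are $18n$
of them, where $n\in\{1,2\}$ is the number of ideals of norm $k$. They
have rank one modulo $3$, and by (\ref{matrix}) neither their kernel nor
their image is $L_0$. Multiplying on both sides by cube roots of unity,
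we see that the nine possible pairs (kernel, image) occur equally often.
Five of these pairs involve $L_\infty$. The coefficient is thus
$10n\not\equiv0\bmod 3$, contradicting $F'=0$.
\end{proof}

For $p=11$ we shall need a stronger statement.

\begin{prop}\label{eleven}
Let $p=11$, let $e$ have type $\pi$, and take $e_*=e$. The coefficients
$b_0$ and $b_2$ of the cocycles $\gamma_\Lambda$ satisfy no non-trivial
linear relation over $\overline\FF_p$.
\end{prop}

\begin{proof}
Suppose that $c_0b_0-c_1b_2=0$ for all $\Lambda$. By (\ref{bk}) and
harmonicity, Lemma \ref{old} applies to the function $c(0)=0$,
$c(s)=c_1s^{-2}-c_0$ for $s\neq0$. Its total sum is zero, so the elements
of $R_e$ do not contribute to $\Theta_d$. By (\ref{gap}) the orders of
the $\Theta_d$ add up to at least $2\sigma_1(m)/11$. Hence $\Theta_1=0$
by (\ref{sturm}).

Since $m\geq13$, only $y=\pm1$ contributes to the coefficient at
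$(k+m)/11$ for $k\leq25$. Take $y=1$ and write $x=(a+b\pi)/2$. Then
$a\equiv-2\eta\bmod11$, and (\ref{matrix}) gives
$c(\alpha L_0)=c'b^2-c_0$, where $c'=c_1/16\eta^2$. Thus
$\sum(c'b^2-c_0)=0$, the sum being over such $(a,b)$ with
$a^2+11b^2=4k$. According to the class of $a$ modulo $11$ we obtain:
$$\begin{array}{c|ll}
a\equiv\pm1&k=3:\ c'=c_0&k=25:\ 18c'=3c_0\\
a\equiv\pm2&k=1:\ c_0=0&k=12:\ 8c'=2c_0\\
a\equiv\pm3&k=5:\ c'=c_0&k=16:\ c_0=0\\
a\equiv\pm4&k=4:\ c_0=0&k=15:\ 10c'=4c_0\\
a\equiv\pm5&k=9:\ 2c'=3c_0&k=20:\ 8c'=2c_0.
\end{array}$$
In each case $c_0=c'=0$.
\end{proof}

The last result of this section uses the uniformization at a prime
dividing $m$. There one can write down winding cocycles directly.

\begin{prop}\label{atq}
Let $D=pq$ with $p\equiv3\bmod4$, $p\geq11$, $q\equiv1\bmod4$ and
$\leg pq=-1$. Let $N\in\{1,2\}$ and $m=qN>10$, and take $\ell=q$. Let
$[\tau]$ be non-special, fixed by the inertia group at $q$, and with
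rational image in $X/w_m$. Then no $\sigma$ in this inertia group has
$g_\sigma$ of order $2$.
\end{prop}

\begin{proof}
Otherwise $g_\sigma\in\Gamma_0^+$ is represented by $i$ with $i^2=-1$.
Choose $t$ so that $i$ acts as $t\mapsto-t$. As
$\sigma t(\tau)=-t(\tau)$, the valuation of $t(\tau)$ is not an integer,
and we may assume $\tau\in\Omega_e$.

The maximal orders of $B'$ containing $i$ have the form
$\ZZ[i]+\ZZ[i](1+j_0)/2$, with $j_0^2=-p$ and $ij_0=-j_0i$. For $N=2$
one intersects such an order with its conjugate by $1+i$. Thus
$$R_v=\{\xi^{-1}(x+yj_0):\ x,y\in\ZZ[i],\ x\equiv y\bmod\xi\},$$
where $\xi=2$ if $N=1$ and $\xi=1+i$ if $N=2$. The units of $R_v$ are the
powers of $i$. So $t(\tau)^2$ is fixed by inertia, and
$\ord t(\tau)=1/2$.

Let $H$ be generated by $i$ if $N=1$ and by $1+i$ if $N=2$. It has order
$n=2N$. For a suitable $\varpi\in\ZZ[i]$ of norm $q$, the element
$g=j_0\varpi$ acts as $t\mapsto c/t$ with $\ord c=1$. We apply
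Proposition \ref{crit} with $z=(t^2/c)^N$.

For $\nu$ prime to $q$, put
$\gamma_\nu=\sum_\alpha(\delta_{\alpha e_0}-\delta_{\alpha e_\infty})$.
Here $\delta$ denotes the indicator function of an oriented edge, and
$\alpha$ runs over the elements of $R[1/q]$ with norm in $\nu q^\ZZ$,
modulo $q^\ZZ$. One of $\varpi,\bar\varpi$ sends $e_\infty$ to the
opposite of $e_0$, so $\gamma_\nu$ is a cocycle. It is invariant under
$\Gamma_0$ and $H$, hence under $w_m$, and it is anti-invariant under
$g$. It is a Hecke translate of $\gamma_1$, so it is a winding cocycle by
Lemma \ref{wald}.

For $\gamma_1$ one has $b_0=4$ and $b_n\equiv0$. By (\ref{bk}), the
coefficient $b_n$ of $\gamma_\nu$ is congruent, up to a unit, to
$$\sum\big((\bar x/y)^n-(p\bar y/x)^n\big)$$
for the values of $\nu$ below, the sum being over the elements of $R_v$
of norm $\nu$ with $xy\neq0$. These values are prime to $q$, because $-p$
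is not a square modulo $q$.

For $N=1$ and $\nu=(p+1)/4$ the sum is $8(1-p^2)\not\equiv0$. For $N=2$
and $\nu=(p+1)/2$, $(p+9)/2$, the sums are $16(1-p^4)$ and
$16(81-p^4/81)$. If both vanish then $q$ divides $6560$, so $q=41$ as
$m>10$. But then $p^4\equiv1$ makes $p$ a square modulo $q$.

Some combination of the $\gamma_\nu$ therefore has $b_0=0$ and $b_n$ a
unit. For it $\beta_0=0$ and $\ord\beta_1=N=h$, contrary to Proposition
\ref{crit}.
\end{proof}

\section{Galois characters.}

For the moment let $p$ be any odd prime dividing $D$ but not $m$, and
assume $m>2$. Let $P\in X/w_m(\QQ)$ be non-special. It lifts to a point
$Q$ of $X$, defined over a quadratic field $K'$. This field is imaginary,
because $X$ has no real points. Let $A$ represent $Q$.

We use the representation over the field of moduli of \cite{RdV}. For
$\sigma\in G_\QQ$, put $d_\sigma=1$ if $\sigma$ fixes $Q$ and
$d_\sigma=m$ otherwise. There is an $\calO$-linear isogeny
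$A^\sigma\to A$ of degree $d_\sigma^2$, unique up to sign. Composing it
with $\sigma$ gives an $\calO$-linear endomorphism $\rho(\sigma)$ of the
Tate module, which we regard as an element of $\hat\calO$. The map $\rho$
is multiplicative up to the factors $\pm1,\pm m$. The norm of
$\rho(\sigma)$ is $d_\sigma$ times the cyclotomic character. If
$d_\sigma=m$, then $\rho(\sigma)$ generates the radical of $\calO_r$ for
every prime $r|m$.

At each prime $\ell$ the surface $A$ has potentially good reduction
$\bar A$. The algebra $\End_\calO(\bar A)\otimes\QQ$ is an imaginary
quadratic field or a definite quaternion algebra (\cite{Jor}, \cite{BC}).
Suppose that $\sigma\in G_{\QQ_\ell}$ induces the $n$-th power of
Frobenius, $n\geq0$. Compose the reduction of $A^\sigma\to A$ with the
relative Frobenius. This gives $F_\sigma\in\End_\calO(\bar A)$, of norm
$d_\sigma\ell^n$, which induces $\rho(\sigma)$ away from $\ell$. In
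particular $\tr F_\sigma\in\ZZ$ and $(\tr F_\sigma)^2\leq4\Nm F_\sigma$.

For an odd prime $r|DN$, let $k_r$ be the quotient of $\calO_r$ by its
radical. It is $\FF_{r^2}$ if $r|D$ and $\FF_r\times\FF_r$ if $r|N$. Its
norm one group $k_r^1$ is cyclic, of order $r+1$ or $r-1$. Let
$\lambda_r(\sigma)\in k_r$ be the image of $\rho(\sigma)$. Then
$\psi_r=\lambda_r/\bar\lambda_r$ is a character $G_{K'}\to k_r^1$, and
$\psi:=\psi_p$ is defined on all of $G_\QQ$.

\begin{lem}\label{psi}
One has $\psi^6=1$. If $\sigma$ is a Frobenius element at $\ell\neq p$,
then
$$(\tr F_\sigma)^2/d_\sigma\equiv4\ell,\ 0,\ \ell,\ 3\ell\bmod p$$
according as $\psi(\sigma)$ has order $1$, $2$, $3$, $6$.
\end{lem}

\begin{proof}
Let $\sigma$ lie in an inertia group. Then
$F_\sigma/\bar F_\sigma=F_\sigma^2/d_\sigma=\pm F_{\sigma^2}$ is a root
of unity. It does not have order $4$, as $2d_\sigma$ is not a square. So
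its order divides $6$, and $\psi^6$ is unramified outside $p$. At $p$,
class field theory shows that the image of inertia has order dividing
$\gcd(p-1,p+1)=2$. Hence $\psi^6$ is unramified everywhere, so it is
trivial. Finally
$(\tr F_\sigma)^2/\Nm F_\sigma\equiv\psi(\sigma)+\psi(\sigma)^{-1}+2$.
\end{proof}

Until the end of section 5 we are in the situation of Lemma \ref{edge}.
Let $\chi_K$ be the quadratic character of $K$.

\begin{lem}\label{field}
One has $K'=K$.
\end{lem}

\begin{proof}
Let $\sigma$ lie in an inertia group at $\ell\neq p$, and suppose that
$d_\sigma=m$. By the previous proof, $(\tr F_\sigma)^2/m$ is an integer
at most $4$. As $m>3$ is square-free, $F_\sigma^2=-m$. But $-m$ is a
square in $\QQ_p$, so $\QQ(\sqrt{-m})\otimes\QQ_p$ does not embed in
$B_D\otimes\QQ_p$. Hence $K'$ is unramified outside $p$.
\end{proof}

\begin{lem}\label{drinfeld}
On $G_{\QQ_p}$, the character $\psi\chi_K$ is unramified, and its order
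is that of $z_0$ modulo $p$. In particular $z_0^6\equiv1\bmod p$.
\end{lem}

\begin{proof}
Let $\mathfrak P$ be the two-sided ideal of $\calO$ of norm $p$. The
$\FF_p$-lines in $A[\mathfrak P]$ form a torsor under
$C=\FF_{p^2}^\times/\FF_p^\times\simeq k_p^1$. They define a covering of
$X/w_m$ over $\QQ$, with group $C$, whose fibre at $P$ is given by
$\psi^{\pm1}$. It is \'etale over $\Omega_e/G_+$, because the stabilizers
in $G_+$ of points of $\Omega_e$ have order $1$ or $p$.

Over $\Omega$, the non-zero points of $A[\mathfrak P]$ form Drinfeld's
first covering. By Teitelbaum \cite{Tei}, its geometric components are
cyclic coverings with group $\mu_{p+1}\subset\FF_{p^2}^\times$, and they
remain connected over $\Omega_e$. So the geometric monodromy of our
covering over $\Omega_e$ has order $(p+1)/2$. If $c\in C$ generates the
geometric monodromy over $\Omega_e/G_+$, this says that $c^{|G_+|}$ has
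order $(p+1)/2$. Both $|G_+|$ and $(p+1)/2$ are even, so $c$ generates
$C$.

Over $\Omega_e/G_+$ the covering is therefore geometrically isomorphic to
the isogeny $s\mapsto s^{p+1}$ of $T$. The kernel of this isogeny is
constant over $\QQ_p$. So the two torsors differ by a character of
$G_{\QQ_p}$. The fibre of the isogeny at $z_0$ is unramified, and
Frobenius acts on it by the root of unity congruent to $z_0^{-1}$.

The character is found at $z=1$, where the surface has an $\calO$-linear
endomorphism $\sqrt{-p}$. Its action on the tangent space shows that
$\rho(\sigma)$ commutes or anticommutes with it according to
$\chi_K(\sigma)$. As $\sqrt{-p}$ is a uniformizer of $\calO_p$, this
means that $\bar\lambda_p=\chi_K\lambda_p$ at that point.
\end{proof}

Call an odd prime $r|m$ {\em admissible} if $4$ divides $|k_r^1|$. This
means that $r$ is inert in $K$ and $3\bmod4$, or split and $1\bmod4$.
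Equivalently, $\calO_r$ contains an element of norm $1$ and trace $0$.

\begin{lem}\label{adm}
If $p\geq11$ and $\psi^3$ is non-trivial on $G_K$, then every odd prime
factor of $m$ is admissible.
\end{lem}

\begin{proof}
The character $\psi^3$ is ramified at some $\ell\neq p$. So there is
$\sigma$ in an inertia group at $\ell$ such that $i=F_\sigma$ has order
$4$. Hence all odd $r\neq\ell$ dividing $m$ are admissible.

Suppose that $\ell$ is odd and divides $m$, and let $\phi$ be a Frobenius
element at $\ell$. The character $\psi$ is injective on the image of
inertia modulo $\pm1$, so $F_\phi iF_\phi^{-1}=\pm i$. The sign is $+$
because $k_p$ is commutative. Thus $F_\phi\in\QQ(i)$.

If $\ell$ splits in $K$, then $\Nm F_\phi=\ell$, so $\ell\equiv1\bmod4$
is admissible. If $\ell$ is inert, then $d_\phi=m$. For any other odd
prime $r|m$, conjugation by $F_\phi$ would act non-trivially on
$k_r=\FF_r[i]$. Hence $m=\ell$ or $2\ell$, and $D=p\ell$. Proposition
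\ref{atq} now excludes $\ell\equiv1\bmod4$.
\end{proof}

The character $\psi_r^6$ is unramified outside $r$, so we may evaluate it
on ideals prime to $r$. We identify $k_r$ with $\calO_K/r$, using Lemma
\ref{edge}.

\begin{lem}\label{recip}
Let $p\geq11$ and let $r$ be admissible.
\begin{enumerate}
\item There is $n\in\{\pm2,\pm6\}$ such that
$\psi_r^6((\alpha))\equiv(\alpha/\bar\alpha)^n\bmod r$ for all
$\alpha\in\calO_K$ prime to $r$.
\item If $r$ splits in $K$, then $r>p/4$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=3$ or $5$, then $|k_r^1|=4$. In this case $\psi_r^2((\alpha))$ and
$(\alpha/\bar\alpha)^2$ both equal $\leg{\Nm\alpha}r$, so we can take
$n=2$.

Let $r\geq7$. The surface $A$, with its action of $\calO$, has a model
over $\QQ_r^{\rm nr}$, since this field has trivial Brauer group. After a
quadratic twist, it acquires good reduction over an extension of degree
$\nu\in\{1,3,4\}$. We apply Raynaud's description of the action of
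inertia (\cite{Ray}, 3.4.3) over this extension.

Suppose that $r$ is inert. On inertia, $\lambda_r$ is the $b$-th power of
a fundamental character of level $2$, where
$$\nu b\equiv n_0+rn_1\bmod r^2-1,\qquad0\leq n_0,n_1\leq\nu .$$
Its norm is cyclotomic. So $b\equiv1\bmod r-1$, and $n_0+n_1=\nu$ because
$\nu<r-1$. By reciprocity, we must show that $6b\equiv\pm2$ or $\pm6$
modulo $r+1$. For $\nu=1,3$ this follows from $\nu b\equiv n_0-n_1$. For
$\nu=4$, reduction modulo $4$ shows that $n_0$ is even. The value $n_0=2$
would make $b$ even. So $b\equiv1$ or $r$ modulo $(r^2-1)/4$, and
$2b\equiv\pm2\bmod r+1$.

Suppose that $r$ splits. On inertia at one place above $r$, one has
$\lambda_r=(\chi^b,\chi^{1-b})$, with $\chi$ cyclotomic. Here
$\nu b\equiv n_0\bmod r-1$ and $0\leq n_0\leq\nu$. If $\nu=4$ then
$n_0\in\{0,4\}$. In all cases $\psi_r=\chi^{2b-1}$, with
$6(2b-1)\equiv\pm2$ or $\pm6$ modulo $r-1$. Conjugation by an element
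outside $G_K$ inverts $\psi_r$, so the exponent at the other place is the
opposite one. This proves 1.

Now let $r<p/4$ be split. By Lemma \ref{psi}, every Frobenius element at
$r$ has trace $0$. Thus $\bar A$ is supersingular and $\psi$ is
unramified at $r$. So inertia acts by $\pm1$ and we may take $\nu=1$.
Then $n_0\in\{0,1\}$, so one component of $\lambda_r$ is unramified. By
uniqueness of prolongations (\cite{Ray}, 3.3.3), $\bar A[r]$ has a
non-trivial \'etale subquotient. This is a contradiction.
\end{proof}

We shall apply the lemma to $\alpha_k=(k+\sqrt{-p})/2$, with $k$ odd. If
$\alpha_k$ is prime to $r$ and $\psi_r^6((\alpha_k))=1$, then
$(\alpha_k/\bar\alpha_k)^6\equiv1\bmod r$. Taking traces gives
\begin{equation}\label{quintic}
k(3k^2-p)(k^2-3p)\equiv0\bmod r .
\end{equation}
If $r\leq7$, then $k_r^1$ is a $2$-group, and one even gets $r|k$.

\section{The ramified case.}

For a prime $\ell$ split in $K$, let $a_\ell$ denote the trace of
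$F_\sigma$ for a Frobenius element $\sigma$ at $\ell$.

\begin{prop}\label{classone}
The field $K$ has class number one.
\end{prop}

\begin{proof}
Suppose not. Then $p\geq23$, and the least split prime $a$ satisfies
$3a^2\leq p$, by reduction of binary forms. In particular $a<p/4$.

For a split prime $\ell<p/4$, the congruence of Lemma \ref{psi} is an
equality. So $a_\ell=0$, or $\ell=3$ and $a_\ell=\pm3$. Hence
$\psi^3(\sigma)=-1$ and $(F_\sigma/\bar F_\sigma)^6=1$. By Lemma
\ref{adm}, $m$ has an admissible prime factor $r$. By Lemma \ref{recip},
$r$ is not a split prime less than $p/4$. Therefore (\ref{quintic}) holds
whenever all prime factors of $(k^2+p)/4$ are less than $p/4$. Call such
$k$ good.

If $a=2$, then $k=1,3,5$ are good: either $(k^2+p)/8<p/4$, or $p=23$ and
$(k^2+p)/4=12$. If $a=3$, then $p\geq59$ and $k=1,5,7$ are good. As $k=1$
is good, $r\geq11$. The three values of $k^2$ are then distinct and
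non-zero modulo $r$, whereas (\ref{quintic}) allows only two.

Let $a\geq5$. Choose $b$ odd with $0<b<a$ and $4a|b^2+p$. The five
numbers $k=b+2ax$, $|x|\leq2$, are good provided that
$(4a+b)^2<(a-1)p$. For $a\geq11$ this follows from $p\geq3a^2$. For $a=5$
or $7$ one has $p\equiv19\bmod24$, so that $p\geq139$ or $p\geq211$
respectively, and the inequality holds too.

Since $r\neq a$, these numbers are not all divisible by $r$. So
$r\geq11$, and they are distinct modulo $r$. They must be the five roots
$0,\pm u,\pm3u$ of (\ref{quintic}), where $3u^2=p$. Comparing sums gives
$b\equiv0$. Comparing sums of squares gives $(2a)^2\equiv2u^2$. Comparing
sums of fourth powers then gives $136\equiv164$, which is false for
$r\geq11$.
\end{proof}

\begin{prop}\label{type}
If $p\in\{11,19,43,67,163\}$, then $e$ has type $\pi$.
\end{prop}

\begin{proof}
We may assume that $m$ is odd. Let $\sgn(\sigma)$ be the signature of
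$\rho(\sigma)$ in $\GL_2(\FF_2)\simeq S_3$, and put $\kappa=\sgn\cdot\psi^3$.
An element of $\GL_2(\ZZ_2)$ with odd trace has signature $1$. An element
with trace $0$ and determinant $1\bmod4$ has signature $-1$. Applying
this to the roots of unity $F_\sigma$, we see that $\kappa$ is unramified
outside $2p$. So $\kappa$ agrees on $G_K$ with a Dirichlet character
$\chi$ modulo $8$. We first show that $\chi=1$.

For $p\geq19$ one has $\psi^2=1$, since $3\nmid p+1$. Let $\ell<p$ be
split. If $\psi(\sigma)=-1$, then $a_\ell=0$. If $\psi(\sigma)=1$, then
$4\ell-a_\ell^2$ is $p$, $2p$ or $3p$. Reduction modulo $4$ shows that it
is $p$, so $a_\ell$ is odd.

{\it Step 1: a prime $\ell\equiv3\bmod4$.} Take $\ell=\Nm\alpha_k$ from
the table.
$$\begin{array}{c|ccccc}
p&11&19&43&67&163\\ \hline
(\ell,k)&(3,1)&(7,3)&(11,1)&(19,3)&(43,3)\\
|k(3k^2-p)(k^2-3p)|&2^8&2^73^2&2^{10}5&2^93^25&2^83^25\cdot17
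\end{array}$$
Suppose that $\psi^3(\sigma)=-1$. Then $a_\ell=0$, or $p=11$ and
$a_3=\pm3$, so $(F_\sigma/\bar F_\sigma)^6=1$. Choose a prime $r\neq3$
dividing $m$. It is admissible by Lemma \ref{adm}, so $r\neq\ell$ and
(\ref{quintic}) holds. By the table, $r$ is $5$ or $17$ and is inert in
$K$. Such a prime is not admissible. Hence $\psi^3(\sigma)=1$. Then
$a_\ell$ is odd; for $p=11$, Lemma \ref{psi} gives $a_3=\pm1$. Thus
$\chi(\ell)=1$.

{\it Step 2: a prime $\ell\equiv5\bmod8$.} For $p=19,43,67,163$ take the
split primes $\ell=5,13,29,53$. Both possibilities for $\psi(\sigma)$
give $\chi(\ell)=1$.

For $p=11$ take $\ell=5$. Lemma \ref{psi} gives
$a_5\in\{0,\pm3,\pm2,\pm4\}$, and $\chi(5)=1$ if $a_5\in\{0,\pm3\}$.
Suppose that $a_5\in\{\pm2,\pm4\}$. Then $\psi^2\neq1$ and
$\QQ(F_\sigma)=\QQ(i)$. So every prime $r\neq5$ dividing $m$ is
admissible, and in particular $r\neq3$. Let $n$ be given by Lemma
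\ref{recip} for such an $r$.

If $n=\pm2$, use $a_3=\pm1$. The element $u=\alpha_1/\bar\alpha_1$, of
trace $-5/3$, satisfies $u^6\equiv u^{\pm2}$. So $u^8\equiv1$, and $r$
divides $5\cdot7\cdot11$. If $n=\pm6$, use $\alpha_3$, of norm $5$. The
cubes of $F_\sigma/\bar F_\sigma$ and $\alpha_3/\bar\alpha_3$ have traces
$\pm234/125$ and $74/125$. These agree up to sign modulo $r$, so $r$
divides $160\cdot308$. In both cases $r=7$, and so $m=35$.

The cubic character $\psi^2$ is ramified at some prime other than $p$.
This gives an element of norm $1$ and trace $\pm1$ in $\calO_5$ or in
$\calO_7$. There is none, since $5|N$ and $7|D$. Hence $\chi(5)=1$.

The primes of the two steps generate $(\ZZ/8)^\times$, so $\kappa$ is
trivial on $G_K$.

{\it Step 3.} Suppose that $e$ has type $\pi j$. Then $m\equiv1\bmod4$.
As $D/p$ has an odd number of prime factors, the primes dividing $m$ are
not all admissible. So $\psi^3$, and hence $\sgn$, is trivial on $G_K$.
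But a Frobenius element $\sigma$ of $K$ at $p$ has $g_\sigma=\pi$, whose
signature is $-1$.

Suppose that $e$ has type $j$. Then $m\equiv3\bmod4$. If $c$ is complex
conjugation, $\rho(c)$ comes from an endomorphism of $H_1(A({\mathbb
C}),\ZZ)$ with reduced norm $-m$ and scalar square. It therefore has
trace $0$, and $\psi(c)=\sgn(c)=-1$. So $\kappa$ is trivial on $G_\QQ$.
Now take $\sigma\notin G_K$ in an inertia group at $p$. Then $g_\sigma=j$
has signature $1$, while $\psi(\sigma)=-1$ by Lemma \ref{drinfeld}. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a non-special rational point. By Proposition
\ref{classone} and the theorem of Heegner, Baker and Stark,
$p\in\{3,7,11,19,43,67,163\}$. By Proposition \ref{type}, $e$ has type
$\pi$ if $p\geq11$. Put $L=\log z_0/(z_0-z_0^{-1})\in\QQ_{p^2}$. It is a
unit if $z_0\equiv\pm1\bmod p$, and is divisible by $p$ otherwise.

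If $p\neq11$, then $\gcd(6,p+1)=2$, so Lemma \ref{drinfeld} gives
$z_0\equiv\pm1$. Proposition \ref{crit} then shows that $p|\beta_0$ for
every cocycle to which it applies. This contradicts Proposition
\ref{unit}.

If $p=11$, then $\beta_0=b_0/2$ and $\beta_1=\pm pb_2/2$. Proposition
\ref{crit} gives $Lb_0\pm pb_2\equiv0\bmod p^2$ for all $\gamma_\Lambda$.
So either $b_0\equiv0$ for all $\Lambda$, or $(L/p)b_0\pm b_2\equiv0$ for
all $\Lambda$. This contradicts Proposition \ref{eleven}.
\end{proof}

\section{Explicit families.}

We first find the special rational points.

\begin{lem}\label{cm}
Let $m=D/p$ with $p$ an odd prime, and let $Q\in X^D$ have CM by an order
$S$ of a field $E$. If $Q$ has rational image in $X^D/w_m$, then one of
the following holds:
\begin{enumerate}
\item $h(S)=1$, $E=\QQ(\sqrt{-p})$ with $p\equiv3\bmod4$, and all primes
dividing $m$ are inert in $E$;
\item $h(S)\leq2$ and all primes dividing $D$ ramify in $E$.
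\end{enumerate}
Conversely, in case 1 the image of $Q$ is rational.
\end{lem}

\begin{proof}
We use Shimura's reciprocity law (\cite{GR}, section 5). Points with CM
by $S$ exist if and only if the conductor of $S$ is prime to $D$ and no
prime dividing $D$ splits in $E$. Let $D'$ be the product of the inert
primes dividing $D$. The group ${\rm Pic}(S)\times\{w_d:d|D'\}$ acts
simply transitively on these points. The group $G_E$ acts through all of
${\rm Pic}(S)$. The $w_r$ with $r$ ramified act through ${\rm Pic}(S)$,
and complex conjugation acts as $w_{D'}$ modulo ${\rm Pic}(S)$.

If the image of $Q$ is rational, then its conjugates are $Q$ and
$\bar Q=w_mQ$. Hence $D'|m$, so $p$ ramifies in $E$. Also $h(S)\leq2$,
and $h(S)=1$ if $D'>1$. In the last case $p$ is the only ramified prime,
by genus theory. The converse follows from the same description.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
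Suppose that there is a rational point. By Theorem \ref{local}, $m=D/p$
with $p$ odd and $\leg mp=-1$. If $p\equiv1\bmod4$, the same theorem
gives $\leg rp=1$ for every prime $r|m$, a contradiction. So
$p\equiv3\bmod4$. As $m\geq30$, Theorem \ref{main} shows that all
rational points are special.

Case 2 of Lemma \ref{cm} is excluded by genus theory. In case 1, the
order $S$ is maximal, or it has conductor $2$, with $p\in\{3,7\}$ and $m$
odd. Each such order gives $2^{s-1}$ points of $X^D$, hence $2^{s-2}$
rational points of the quotient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gl2}]
The group $G_\QQ$ acts on $B_D$ through a non-trivial finite group fixing
$\mu=\sqrt m$. It therefore acts by conjugation by $\mu$, through a
quadratic field $\QQ(\sqrt d)$. One has $B_D\simeq(d,m)$ (\cite{BFGR},
Lemma 4.4).

Put $N=m/\gcd(m,D)$. The element $\mu$ lies in an Eichler order $\calO$
of level $N$ and generates its two-sided ideal of norm $m$. This order is
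maximal among the Galois-stable orders. After an isogeny over $\QQ$ we
may thus assume that $\End_{\overline\QQ}(A)=\calO$. Then $A$ gives a
non-special point $Q$ of $X_0^D(N)$ over $\QQ(\sqrt d)$, whose conjugate
is $w_mQ$.

Suppose that an odd prime $p$ divides $D$ but not $m$. From
$B_D\simeq(d,m)$, we see that $p$ ramifies in $\QQ(\sqrt d)$ and
$\leg mp=-1$. So for some $\sigma$ in an inertia group at $p$, the
element $g_\sigma$ induces $w_m$. As in the proof of Lemma \ref{edge}, it
has finite order and fixes an edge. Since $m>3$, it is represented by a
square root of $-m$, and so $\leg{-m}p=1$. Hence $p\equiv3\bmod4$,
contrary to Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonram}]
Suppose that there is a rational point. By Theorem \ref{local},
$q\equiv3\bmod4$ and $\leg qp=-1$. Imaginary quadratic fields of class
number at most $2$ have discriminant at least $-427$ \cite{Sta}. So the
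point is non-special by Lemma \ref{cm}, and $E=\QQ(\sqrt{-pq})$ has class
number greater than $2$.

We claim that no prime $\ell<p/4$ has $\leg\ell p=\leg\ell q=-1$. Let
$\sigma$ be a Frobenius element at such a prime. One has
$\psi(\sigma)^{(p+1)/2}=\leg{\Nm F_\sigma}p$. Since $(p+1)/2$ is odd and
$\psi^6=1$, this sign equals $\psi^3(\sigma)$.

If $d_\sigma=q$, the sign is $+1$ and $q$ divides $\tr F_\sigma$. Lemma
\ref{psi} gives $(\tr F_\sigma)^2/q=\ell$ or $4\ell$, which is
impossible. If $d_\sigma=1$, the sign is $-1$, so $(\tr F_\sigma)^2=0$ or
$3\ell$. Then $\QQ(F_\sigma)=\QQ(\sqrt{-\ell})$. This is impossible too,
because $q$ splits in that field and divides $D$. The claim follows. So
every prime $\ell<p/4$ which splits in $E$ is a square modulo $p$.

The prime $\mathfrak q$ above $q$ lies in the non-principal genus of $E$.
Another class of this genus contains a primitive ideal of norm at most
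$\sqrt{pq/3}<p/4$. By the claim, this ideal is $\mathfrak q$ times a
non-empty product of split primes. Hence some prime
$\ell_0\leq\sqrt{p/3q}$ splits in $E$.

Choose $k$ odd, with $0<k\leq\ell_0$ and $p+qk^2=4\ell_0n$ for an integer
$n$. Then $n\leq p/6$. All prime factors of $\ell_0n$ split in $E$ and
are less than $p/4$, so $\ell_0n$ is a square modulo $p$. But
$4\ell_0n\equiv qk^2$ is not.
\end{proof}

In particular, by Theorems \ref{main} and \ref{nonram} and Lemma
\ref{cm}, the curve $X^{251p}/w_{251}$ of \cite{PY} has no rational point
for any prime $p>1338$.

\end{document}
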